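\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,cite}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\sd}[1]{^{\langle #1\rangle}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Spectral data characterization for higher-order differential operators\\ without restrictions on the spectra}
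\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract.} We solve the characterization problem for formally self-adjoint differential expressions of any order on a finite interval, with matrix and possibly distributional coefficients. The eigenvalues may have arbitrary multiplicities, and the spectra of the associated boundary value problems may intersect. Solvability of the main equation is proved rather than assumed. In the scalar case, the necessary and sufficient conditions consist only of a local symmetry and sign condition and of asymptotic formulas.

\section{Introduction}

This paper describes all the spectral data that can belong to a self-adjoint differential expression of order $n\ge2$ on a finite interval.

For scalar second-order operators such a description is classical (see \cite{FY01}). For matrix Sturm-Liouville operators it was found much later \cite{CK09,MT10,B20}, because their eigenvalues come in groups that merge at infinity.

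For $n>2$, one boundary value problem is replaced by a chain $\mathcal L_1,\dots,\mathcal L_{n-1}$. At most one of these problems is self-adjoint, even if the differential expression is. Leibenzon \cite{L66} studied reconstruction from their eigenvalues and weight numbers under the {\it separation condition}: neighboring problems have no common eigenvalues. Yurko \cite{Y02} introduced the Weyl matrix, which determines the operator for any behavior of the spectra. His solvability conditions, however, include the unique solvability of the main equation at every point of the interval. Bondarenko extended the method to distribution coefficients \cite{B22}. She then removed the requirement on the main equation for self-adjoint expressions, first for $n=3$ \cite{B23} and then for all $n$ \cite{B24}. To our knowledge, \cite{B24} is the strongest characterization available. It concerns scalar coefficients, assumes that all the spectra are simple and separated, and compares the data with those of a suitable model operator. The recent stability results \cite{B26} also assume simplicity and separation. The problem has remained open for multiple eigenvalues, for intersecting spectra, and for matrix coefficients. We settle these three cases together.

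Fix $n\ge2$ and $m\ge1$. Matrices of size $nm\times nm$ are split into $m\times m$ blocks, and $E_{\nu k}$ denotes the matrix whose only nonzero block is the unit matrix in position $(\nu,k)$. Put
$$
J:=\sum_{k=1}^nE_{k,n+1-k},\qquad K(\la):=\sum_{k=1}^{n-1}E_{k,k+1}+\la E_{n1}.
$$
Let $\mathcal F$ be the class of block lower triangular matrix functions $F=[F_{\nu k}]$ on $(0,1)$ such that
$$
F_{kk}\in L_2,\qquad F_{\nu k}\in L_1\ \ (\nu>k),\qquad \sum_{k=1}^nF_{kk}=0,\qquad JF=F^\dagger J,
$$
where $\dagger$ is the conjugate transpose. For an $m$-vector function $y$, define
$$
y^{[0]}:=y,\qquad y^{[k]}:=-i(y^{[k-1]})'-\sum_{\nu=1}^kF_{k\nu}y^{[\nu-1]},\quad k=\overline{1,n},\qquad \ell y:=y^{[n]}.
$$
These are formally self-adjoint quasi-differential expressions of Shin-Zettl type \cite{EM99}. The condition on $\sum F_{kk}$ removes the term with $y^{(n-1)}$. Classical expressions can be written in this way, and so can expressions with distribution coefficients \cite{MS16}. The equation $\ell y=\la y$ is equivalent to the system
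\begin{equation}\label{sys}
-iY'=(K(\la)+F(x))Y,\qquad Y=[y^{[k-1]}]_{k=1}^n.
\end{equation}

We call a block lower triangular matrix with unit diagonal blocks {\it unipotent}. Two matrices $F,\tilde F\in\mathcal F$ are {\it equivalent} if $-ig'+g(K+\tilde F)=(K+F)g$ for an absolutely continuous unipotent $g(x)$. The substitution $Y=g\tilde Y$ shows that equivalent matrices define the same expression $\ell$.

For $k=\overline{1,n-1}$, let $\mathcal L_k$ be the problem for $\ell y=\la y$ with the conditions
$$
y^{[0]}(0)=\dots=y^{[k-1]}(0)=0,\qquad y^{[0]}(1)=\dots=y^{[n-k-1]}(1)=0.
$$

\begin{df}
The {\it Weyl solution} is the $nm\times nm$ solution $\Phi(x,\la)$ of \eqref{sys} such that $\Phi(0,\la)$ is unipotent and $\Phi_{\nu k}(1,\la)=0$ for $\nu+k\le n$. The {\it Weyl matrix} is $M(\la):=\Phi(0,\la)$.
\end{df}

The $k$-th block column of $\Phi$ is uniquely defined outside the spectrum of $\mathcal L_k$. These spectra are discrete (Lemma~\ref{lem:Phi}), so $\Phi$ is meromorphic in $\la$.

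\begin{df}
A {\it data set} $\mathcal S$ is a class of unipotent meromorphic matrix functions $N(\la)$ on $\mathbb C$, where $N$ and $\tilde N$ belong to one class if $N\tilde N^{-1}$ is entire. The class of $M$ is called the {\it spectral data} of $F$.
\end{df}

A data set is a discrete object. Proceeding from one subdiagonal to the next, one obtains at each point $\mu$ a unique unipotent factorization $N=H_\mu N_\mu$. Here $H_\mu$ is holomorphic at $\mu$, and $N_\mu-I$ is a polynomial in $(\la-\mu)^{-1}$ without constant term. The class of $N$ is the same thing as the family $\{N_\mu\}$. For simple separated spectra it amounts to the eigenvalues and weight numbers of \cite{L66,B24}. For simple poles it corresponds to the weight matrices of \cite{B22}. Equivalent matrices $F$ have the same spectral data.

\begin{ip}\label{ip}
Given a data set $\mathcal S$, find $F\in\mathcal F$ with the spectral data $\mathcal S$.
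\end{ip}

We obtain necessary and sufficient conditions for solvability of Inverse Problem~\ref{ip}. They involve no model operator other than $F=0$ and no assumption on the main equation. We also treat the Sobolev classes, including the class of \cite{B24}. For $n=2$, a characterization of this kind is contained in \cite{MT10}. The results are new for $n\ge3$, already in the scalar case.

The key idea is taken from Bondarenko's work on the star-shaped graph \cite{B20}. Eigenvalues that merge at infinity are collected into groups, only the total weight of each group is estimated, and positivity together with a completeness condition forces the main equation to be solvable. Here a group contains eigenvalues of several non-self-adjoint problems, and its weight is the sum of the principal parts of the Weyl matrix. All the remaining eigenvalues form one more group, on whose structure no regularity is imposed. We write the main equations as Riemann-Hilbert problems. Enclosing arbitrary singularities in one circle is a device of Deift and Zhou \cite{DZ91}. The residue argument in Lemma~\ref{lem:van} develops those of \cite{BDT88,B20,B24}.

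Section~2 introduces the groups, and Section~3 states the results. Section~4 contains the estimates and the proof of necessity. The main equations are solved in Section~5, and the differential expression is constructed in Section~6. Section~7 is devoted to the scalar case.

\section{Preliminaries}

We use the following {\bf notations}.
\begin{itemize}
\item $X^\sharp(\la):=X(\bar\la)^\dagger$, and $[X,Y]:=XY-YX$.
\item $\la=\rho^n$. The imaginary parts of the $n$ roots of $\la$ are $\tau_1\ge\dots\ge\tau_n$, and $\mathcal E(x,\la):=\diag\{e^{-\tau_kx}I\}_{k=1}^n$.
\item $T(\rho):=\diag\{\rho^{k-1}I\}_{k=1}^n$ and $\hat X:=T^{-1}XT$, so that $\hat X_{\nu k}=\rho^{k-\nu}X_{\nu k}$.
\item $K_1:=K(1)$, and $F\sd a$ is the part of $F$ on the $a$-th block subdiagonal. Thus $\hat K=\rho K_1$ and $\hat F=\sum_{a=0}^{n-1}\rho^{-a}F\sd a$.
\item The superscript $0$ marks objects related to $F=0$, and a tilde marks objects related to $\tilde F$.
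\item $C$ and $c$ denote positive constants independent of $x$, $\la$ and the number of a group.
\end{itemize}

Since $F$ has zero trace, $\det\Phi=1$. For a solution $Y$ of \eqref{sys} with the first block row $y$, we have
\begin{equation}\label{green}
(Y^\dagger JY)'=-2\I\la\; y^\dagger y.
\end{equation}
Similarly, $\Phi^\sharp J\Phi$ does not depend on $x$. At $x=0$, its $(k,l)$ block is $0$ for $k+l>n+1$ and $I$ for $k+l=n+1$. At $x=1$, this block is $0$ for $k+l\le n$. Hence
\begin{equation}\label{sym}
\Phi^\sharp J\Phi=\Phi J\Phi^\sharp=J.
\end{equation}

We need the following facts about $F=0$, $m=1$ (see \cite[Section~2.3]{Y02}). The large eigenvalues of $\mathcal L_k^0$ are simple, and
\begin{equation}\label{model}
\la^0_{l,k}=(-1)^{n-k}(-i)^n(t_{l,k}+o(1))^n,\qquad t_{l,k}:=\frac{\pi(l+\chi_k)}{\sin(\pi k/n)},\qquad l\to\infty,
\end{equation}
with real constants $\chi_k$. The residues $\beta^0_{l,k}$ of $M^0_{k+1,k}$ at these points satisfy $cl^n\le|\beta^0_{l,k}|\le Cl^n$.

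Fix $\delta\in(0,1/20)$ and numbers $r_j\in[j,j+1/2]$ such that $|r_j-t_{l,k}|\ge5\delta$ for all $l,k$. This is possible because each progression $\{t_{l,k}\}_l$ has step at least $\pi$. Let $\Gamma_j$ be the circle $|\la|=r_j^n$. For large $j$ and $t=1,2,3$, introduce the {\it cells}
$$
D_{\pm j}(t):=\{\pm(-i\theta)^n\colon \R\theta>0,\ |\I\theta|<t,\ r_j+(4-t)\delta<|\theta|<r_{j+1}-(4-t)\delta\}.
$$
Put $D_j:=D_j(2)$ and $\mathcal I_j:=\{k=\overline{1,n-1}\colon(-1)^{n-k}=\sign j\}$. On $D_j(3)$ we have
\begin{equation}\label{tie}
|\tau_k-\tau_{k+1}|\le C,\qquad k\in\mathcal I_j.
\end{equation}

Let $N$ represent a data set $\mathcal S$. Denote by $\mathcal V_k(\la)$ the first $k$ block columns of $N$, multiplied on the right by the inverse of the upper left $km\times km$ submatrix of $N$. Let $\sigma_k$ be the set of poles of $\mathcal V_k$. In particular, $\mathcal V_n=I$. For $N=M$, the columns of $\mathcal V_k$ span the initial values of the solutions that satisfy the conditions of $\mathcal L_k$ at $x=1$. Therefore $\sigma_k$ is the spectrum of $\mathcal L_k$.

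The {\it weight} $\al_{jk}(\la)$ of a group is the sum of the principal parts of $N_{k+1,k}$ at its poles in $D_j$. Neither $\sigma_k$ nor $\al_{jk}$ depends on the representative $N$. For two data sets, put
$$
\xi_j(\mathcal S,\tilde{\mathcal S}):=\frac1{|j|}\max_k\sup_{\la\in\partial D_j}\|\al_{jk}(\la)-\tilde\al_{jk}(\la)\|.
$$
Only large $|j|$ matter in the conditions on these numbers.

\begin{lem}\label{lem:str}
The poles of $N$ lie in $\bigcup_k\sigma_k$. Suppose that $\sigma_k\cap D_j(3)$ is contained in $D_j$ for $k\in\mathcal I_j$ and is empty for the other $k$. Then $N\mathcal A_j^{-1}$ is holomorphic in $D_j(3)$, where
$$
\mathcal A_j:=I+\sum_{k\in\mathcal I_j}\al_{jk}E_{k+1,k}.
$$
\end{lem}

\begin{proof}
The block column $N_k$ is the last one of $\mathcal V_k$, and $N_k-N_{k+1}N_{k+1,k}$ is the next to last one of $\mathcal V_{k+1}$. This gives the first claim and shows that $N(I-\sum_{k\in\mathcal I_j}N_{k+1,k}E_{k+1,k})$ is holomorphic in $D_j(3)$. All the products $E_{k+1,k}E_{l+1,l}$ with $k,l\in\mathcal I_j$ vanish. Hence $N_{k+1,k}$ can be replaced here by its principal part.
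\end{proof}

A meromorphic row $\vp=(\vp_1,\dots,\vp_n)$ with components of size $1\times m$ is called {\it admissible} for $\mathcal S$ if $\vp N^{-1}$ is entire. Finally, put $p:=\lfloor n/2\rfloor$, let $J_p$ be the $pm\times pm$ analog of $J$, and write
\begin{equation}\label{AB}
\mathcal V_p=\begin{bmatrix}I\\A\\B\end{bmatrix}.
\end{equation}
Here $I$ and $B$ have size $pm\times pm$. The block $A$ has size $m\times pm$ for odd $n$ and is absent for even $n$.

\section{Spectral Data Characterization}

\begin{prop}[Necessity]\label{prop:nc}
The spectral data $\mathcal S$ of any $F\in\mathcal F$ satisfy the following conditions.
\begin{enumerate}
\item \textsc{(Asymptotics)} For each $k$, all but finitely many points of $\sigma_k$ lie in the cells $D_j$ with $k\in\mathcal I_j$. Moreover, $\{\xi_j(\mathcal S,\mathcal S^0)\}\in l_2$.
\item \textsc{(Positivity)} There is a representative with $N^\sharp JN=J$ for which $A$ has no poles in $\I\la\le0$, $B$ has no poles in $\I\la<0$, and every real pole $\mu$ of $B$ is simple, with $-i\Res_{\la=\mu}J_pB\ge0$.
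\item \textsc{(Completeness)} For each $k=\overline{1,n}$, the following holds. If an admissible row satisfies $\vp_1=\dots=\vp_{k-1}=0$ and $\vp_k=O(|\rho|^{n-2k}e^{-\tau_k})$ on the circles $\Gamma_j$ as $j\to\infty$, then $\vp_k=0$.
\end{enumerate}
\end{prop}

For $n=2$, the third condition with $k=2$ is the analog of the completeness condition in \cite{B20}. With $k=1$, it excludes superfluous eigenvalues.

\begin{thm}[Sufficiency]\label{thm:sc}
Every data set satisfying \textsc{Asymptotics}, \textsc{Positivity} and \textsc{Completeness} is the spectral data of some $F\in\mathcal F$. This $F$ is unique up to equivalence and can be chosen in $L_2$.
\end{thm}

\begin{thm}[Sobolev classes]\label{thm:sob}
Let $s\ge1$ be an integer. A data set $\mathcal S$ is the spectral data of some $F\in\mathcal F\cap W_2^s$ if and only if it satisfies the three conditions above and $\{|j|^s\xi_j(\mathcal S,\tilde{\mathcal S})\}\in l_2$ for the spectral data $\tilde{\mathcal S}$ of some $\tilde F\in\mathcal F\cap W_2^s$.
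\end{thm}

\begin{rem}
Suppose that $F\in\mathcal F\cap L_2$ and $F\sd a\in W_2^{s-a}$ for $a\le s$. Then $F$ is equivalent to a matrix of $\mathcal F\cap W_2^s$. Indeed, if $F\in W_2^t$ with $t<s$, put $X:=\sum_{a\ge s-t}F\sd a$ and solve $g'=-igX$, $g(0)=I$. The equivalent matrix $g(K+F-X)g^{-1}-K$ satisfies the same assumptions and lies in $W_2^{t+1}$. In \cite{B24}, the coefficient of order $\nu$ belongs to $W_2^{\nu-1}$, which for $n\ge3$ is the case $s=n-2$. Thus Theorem~\ref{thm:sob} removes simplicity and separation in that class as well.
\end{rem}

For $m=1$, \textsc{Completeness} reduces to counting eigenvalues. Let $d_k(\mu)\ge0$ be the highest order of the pole at $\mu$ among the $k\times k$ minors in the first $k$ columns of $N$, and put $d_0:=0$. Then $\sigma_k=\{\mu\colon d_k(\mu)>0\}$. We show in Section~7 that, for $N=M$, $d_k(\mu)$ is the algebraic multiplicity of $\mu$ for $\mathcal L_k$. The sequence $\{\la^0_{l,k}\}_{l\ge1}$ lists all the eigenvalues of $\mathcal L^0_k$ with these multiplicities.

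\begin{thm}[Scalar case]\label{thm:scal}
Let $m=1$. A data set is the spectral data of some $F\in\mathcal F$ if and only if it satisfies \textsc{Positivity} and the following condition. For each $k=\overline{1,n-1}$, the points $\mu$, repeated $d_k(\mu)$ times, can be arranged in a sequence $\{\la_{l,k}\}_{l\ge1}$ such that, for large $l$,
\begin{equation}\label{asy}
\la_{l,k}=\la^0_{l,k}\Bigl(1+\frac{\varkappa_{l,k}}l\Bigr),\qquad \Res_{\la=\la_{l,k}}N_{k+1,k}=\beta^0_{l,k}(1+\eta_{l,k}),\qquad\{\varkappa_{l,k}\},\{\eta_{l,k}\}\in l_2.
\end{equation}
\end{thm}

\section{Estimates}

In this section we estimate the Weyl solution and prove necessity and uniqueness.

\begin{lem}\label{lem:bes}
Let $\zeta\ne0$, $\R\zeta\le0$ and $b\ge0$. Then
$$
\sum_{j\ge1}\sup_{|z-j\zeta|\le b}\Bigl|\int_0^1f(t)e^{zt}\,dt\Bigr|^2\le C\|f\|^2_{L_2(0,1)}.
$$
\end{lem}

\begin{proof}
Let $b=0$. For $\R\zeta=0$, use Bessel's inequality. For $\R\zeta<0$, the Gram matrix of $\{e^{j\zeta t}\}$ has entries $O((j+l)^{-1})$, and Hilbert's inequality applies. For $b>0$, expand $e^{(z-j\zeta)t}$ in a power series and apply the first case to the functions $t^qf(t)$.
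\end{proof}

The rays on which $(i\rho)^n$ is real divide the $\rho$-plane into $2n$ sectors. Fix one of them, and number the $n$-th roots of unity so that $\I\rho\om_1\ge\dots\ge\I\rho\om_n$ there. Let $S$ be the $5$-neighborhood of this sector. It contains the preimages of the cells along both sides of the sector. Put $\Lambda:=\diag\{\om_aI\}$ and $\Omega:=[\om_a^{\nu-1}I]_{\nu,a=1}^n$, so that $K_1\Omega=\Omega\Lambda$. The next lemma is a block version of the Birkhoff asymptotics (cf.\ \cite{SS20}).

\begin{lem}\label{lem:bir}
For large $\rho\in S$, system \eqref{sys} has a fundamental matrix $T\Omega(I+R(x,\rho))e^{i\rho\Lambda x}$. Here $R\to0$ as $\rho\to\infty$ uniformly in $x$, and
\begin{equation}\label{Rl2}
\sum_j\sup\bigl\{\|R(x,\rho)\|^2\colon\rho\in S,\ \rho^n\in\overline{D_j(3)}\bigr\}\le C,\qquad x\in[0,1].
\end{equation}
\end{lem}

\begin{proof}
Put $U:=\Omega^{-1}\hat F\Omega=U_0+U_1$, where $U_0:=\Omega^{-1}F\sd0\Omega\in L_2$ and $\|U_1\|_{L_1}=O(|\rho|^{-1})$. The diagonal blocks of $U_0$ equal $\frac1n\sum F_{kk}=0$. It suffices to solve the equation $R=\mathscr V(I+R)$, where
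$$
(\mathscr VX)_{ab}(x):=i\int_{x_{ab}}^xe^{i\rho(\om_a-\om_b)(x-t)}(UX)_{ab}(t)\,dt.
$$
We take $x_{ab}=0$ for $a\le b$ and $x_{ab}=1$ for $a>b$, so the exponentials are bounded.

The part of $\mathscr V$ containing $U_1$ has norm $O(|\rho|^{-1})$ in $L_\infty$. Change the order of integration in the square of the other part. Its kernel then contains integrals of $(U_0)_{ad}(t)$, $d\ne a$, against a bounded exponential whose exponent has slope $i\rho(\om_d-\om_a)$ in $t$. Approximating $U_0$ in $L_1$ by step functions, we see that these integrals tend to zero uniformly. Hence $\|\mathscr V^2\|\to0$ in $L_\infty$. In the same way, $R_1:=\mathscr VI\to0$ uniformly. Thus $R=R_1+(1-\mathscr V)^{-1}\mathscr VR_1$ exists and tends to zero. Moreover,
$$
\|R(x,\rho)\|\le\|R_1(x,\rho)\|+C\|R_1(\cdot,\rho)\|_{L_2}+C|\rho|^{-1}.
$$
By Lemma~\ref{lem:bes}, $R_1$ satisfies \eqref{Rl2}. Integrating that inequality in $x$ controls the second term as well.
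\end{proof}

\begin{lem}\label{lem:Phi}
Let $F\in\mathcal F$.
\begin{enumerate}
\item All but finitely many eigenvalues of $\mathcal L_k$ lie in the cells $D_j(1)$ with $k\in\mathcal I_j$.
\item For large $\la$ outside $\bigcup_jD_j(1)$, the matrix $\hat\Phi\mathcal E^{-1}$ and its inverse are bounded, and $(\hat\Phi-\hat\Phi^0)\mathcal E^{-1}\to0$ as $\la\to\infty$. Both statements are uniform in $x$.
\item $\{\sup_{\partial D_j(1)}\|\hat M-\hat M^0\|\}\in l_2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\rho\in S$, write the $k$-th block column of $\hat\Phi$ as
$$
e^{i\rho\om_kx}\,\Omega(I+R(x,\rho))[\varepsilon_a(x)z_a]_{a=1}^n,\qquad
\varepsilon_a(x):=\begin{cases}e^{i\rho(\om_a-\om_k)x},&a\le k,\\ e^{i\rho(\om_k-\om_a)(1-x)},&a>k.\end{cases}
$$
All the $\varepsilon_a$ are bounded. After cancelling $e^{i\rho\om_k}$ at $x=1$, the boundary conditions become a linear system for $[z_a]$ with a constant right-hand side. Its matrix is
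$$
\mathcal B_k=\mathcal B_k^0\otimes I+O(\|R(0,\rho)\|+\|R(1,\rho)\|),
$$
where $\mathcal B^0_k$ is the bounded $n\times n$ matrix corresponding to $F=0$, $m=1$. For $k<n$, the eigenvalues of $\mathcal L_k$ are the zeros of $\det\mathcal B_k$.

Expand $\det\mathcal B^0_k$ along the $k$ rows related to $x=0$. Since $\I\rho(\om_a-\om_{a+2})\ge c|\rho|$ for large $\rho\in S$, we get
$$
\det\mathcal B_k^0=\vartheta_0+\vartheta_1e^{i\rho(\om_k-\om_{k+1})}+O(e^{-c|\rho|}),\qquad k<n,
$$
where $\vartheta_0,\vartheta_1\ne0$ are products of Vandermonde determinants. The zeros of the main part correspond to the points $t_{l,k}$ in \eqref{model}. Hence $|\det\mathcal B^0_k|\ge c$ for large $\la$ outside the cells $D_j(1)$ with $k\in\mathcal I_j$. Also, $\mathcal B_n^0$ is a constant Vandermonde matrix. Therefore $\mathcal B_k^{-1}$ is bounded there, and
$$
z_a-z_a^0=O(\|R(0,\rho)\|+\|R(1,\rho)\|).
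$$
All the claims now follow from Lemma~\ref{lem:bir}. For the inverse matrix, note that $\det(\hat\Phi\mathcal E^{-1})=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nc}]
For $\la\in\partial D_j$, the difference $\al_{jk}-\al^0_{jk}$ is, up to sign, the Cauchy integral of $M_{k+1,k}-M^0_{k+1,k}$ over $\partial D_j(1)$. So \textsc{Asymptotics} follows from Lemma~\ref{lem:Phi}.

Take $N=M$. By \eqref{sym}, $M^\sharp JM=J$. The solution $Y$ with $Y(0)=\mathcal V_p$ satisfies $Y^\dagger JY=0$ at $x=1$. Hence \eqref{green} gives
$$
J_pB+(J_pB)^\dagger+A^\dagger A\le0,\qquad\I\la<0.
$$
A meromorphic matrix function with nonpositive real part in the lower half-plane has no poles there. Its real poles are simple, and their residues are $i$ times nonnegative matrices. The bound $\|A\|^2\le2\|B\|$ then excludes poles of $A$ in $\I\la\le0$. This is \textsc{Positivity}.

The matrix $\Phi(1,\la)M^{-1}(\la)$ is entire and has determinant $1$. So the admissible rows are the rows $h\,\Phi(1,\la)$ with entire $h=(h_1,\dots,h_n)$. The matrix $\Phi(1,\la)$ is triangular with respect to the antidiagonal. By Lemma~\ref{lem:Phi}, its antidiagonal blocks $\Theta_k:=\Phi_{n+1-k,k}(1,\la)$ satisfy
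\begin{equation}\label{Theta}
\|\Theta_k^{-1}\|\le C|\rho|^{2k-n-1}e^{\tau_k},\qquad\la\in\Gamma_j.
\end{equation}
If $\vp_1=\dots=\vp_{k-1}=0$, then $h_n=\dots=h_{n+2-k}=0$ and $\vp_k=h_{n+1-k}\Theta_k$. Under the growth assumption, $h_{n+1-k}=O(|\rho|^{-1})$ on $\Gamma_j$, so this function vanishes. This is \textsc{Completeness}.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:sc}]
If $F$ and $\tilde F$ have the same spectral data, then $g:=\Phi\tilde\Phi^{-1}$ is entire in $\la$. By Lemma~\ref{lem:Phi}, $g_{\nu k}=\rho^{\nu-k}(\delta_{\nu k}I+o(1))$ on $\Gamma_j$. Since $|\nu-k|<n$, the matrix $g$ is unipotent and independent of $\la$. Differentiating $\Phi=g\tilde\Phi$, we see that $F$ and $\tilde F$ are equivalent.
\end{proof}

\section{Main Equation Solvability}

Throughout Sections~5 and~6, $\mathcal S$ satisfies the three conditions of Proposition~\ref{prop:nc}, and $N$ is the representative from \textsc{Positivity}. We fix an integer $s\ge0$ and a model $\tilde F\in\mathcal F\cap W_2^s$ such that
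\begin{equation}\label{xi}
\{|j|^s\xi_j\}\in l_2,\qquad\xi_j:=\xi_j(\mathcal S,\tilde{\mathcal S}).
\end{equation}
For Theorem~\ref{thm:sc}, take $s=0$ and $\tilde F=0$. We modify the data of the model first in the distant cells and then in the remaining disk.

Choose $j_0$ so large that, outside the open disk $D_0$ bounded by $\Gamma_{j_0}$, the sets $\sigma_k$ and $\tilde\sigma_k$ lie in the cells $D_j$ with $k\in\mathcal I_j$. For $|j|\ge j_0$ and $\la\in\partial D_j(3)$, put
$$
G:=\tilde\Phi\tilde{\mathcal A}_j^{-1}\mathcal A_j\tilde\Phi^{-1}=I+\tilde\Phi(\mathcal A_j-\tilde{\mathcal A}_j)\tilde\Phi^{-1},\qquad W:=I-\hat G.
$$
Let $\gamma_j$ be the preimage of $\partial D_j(3)$ in the $\rho$-plane. It consists of $n$ counterclockwise loops. Put $\gamma:=\bigcup_{|j|\ge j_0}\gamma_j$. The functions $\al_{jk}-\tilde\al_{jk}$ are holomorphic outside $D_j$ and vanish at infinity. So the maximum principle, \eqref{tie} and Lemma~\ref{lem:Phi} give
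\begin{equation}\label{W}
\|W(x,\rho)\|\le C\xi_j,\qquad\rho\in\gamma_j,\quad x\in[0,1].
\end{equation}

Denote by $\mathscr Cf(\rho)=\frac1{2\pi i}\int\frac{f(\theta)}{\theta-\rho}\,d\theta$ the Cauchy integral, and by $\mathscr C_+f$ its boundary value from inside the loops. The operator $\mathscr C_+$ is bounded in $L_2(\gamma)$, uniformly in $j_0$. Indeed, it is uniformly bounded on single loops, which are curvilinear rectangles with sides bounded above and below. Between two different loops along one ray, the kernel is $\mathrm{const}/(|l|-|j|)+O((|l|-|j|)^{-2})$. Between loops along different rays, it is $O((|l|+|j|)^{-1})$. It remains to use the boundedness of the discrete Hilbert transform and Hilbert's inequality.

The {\it first main equation} is
\begin{equation}\label{main1}
u=\mathscr C_+\bigl((I+u)W\bigr),\qquad u(x,\cdot)\in L_2(\gamma).
\end{equation}

\begin{lem}\label{lem:tail}
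For sufficiently large $j_0$, equation \eqref{main1} is uniquely solvable for all $x\in[0,1]$. Put $\hat P:=I+\mathscr C((I+u)W)$ and $P:=T\hat PT^{-1}$.
\begin{enumerate}
\item $\hat P\to I$ on $\Gamma_j$ as $j\to\infty$, uniformly in $x$, and $\det P=1$.
\item The matrix $\Psi:=P\tilde\Phi$ extends from the exterior of the cells to a meromorphic function of $\la$. The matrix $\Psi\tilde M^{-1}$ is holomorphic in $\overline{D_0}$, and $\Psi N^{-1}$ is holomorphic outside $D_0$.
\item $\Psi J\Psi^\sharp=J$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{W}, the map in \eqref{main1} is a contraction for large $j_0$, and $\|u\|_{L_2(\gamma)}\le C$. On $\Gamma_j$ we therefore have
$$
\|\hat P-I\|\le C\sum_l\frac{\xi_l}{1+||l|-j|}\to0.
$$
By the Sokhotski formulas, the inner and outer boundary values satisfy $\hat P_-=\hat P_+\hat G$. Since $\hat G$ is holomorphic near $\gamma$, this relation provides analytic continuation across $\gamma$. Since $\det G=1$, the function $\det\hat P$ is entire, and so it equals $1$.

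If $\om^n=1$, then $W(x,\om\rho)=T(\om)^{-1}W(x,\rho)T(\om)$. By uniqueness, $\hat P$ has the same symmetry. Hence $P$ is a single-valued function of $\la$. It is $O(|\rho|^{1-n})$ near zero, so it is holomorphic there. In a cell, the continuation of $\Psi$ is $P(\tilde\Phi\tilde{\mathcal A}_j^{-1})\mathcal A_j$. Now Lemma~\ref{lem:str}, applied to $\tilde M$ and to $N$, gives the second claim.

The second claim and the identities $NJN^\sharp=\tilde MJ\tilde M^\sharp=J$ show that $X:=\Psi J\Psi^\sharp J$ is entire in $\la$. Outside the cells, \eqref{sym} gives $\hat X=\hat PJ\hat P^\sharp J$. Thus $\hat X$ is holomorphic at $\rho=0$ as well, and it tends to $I$ on $\Gamma_j$. Hence $X=I$.
\end{proof}

The remaining group is not a small perturbation of the model. The following lemma takes the place of smallness.

\begin{lem}\label{lem:van}
Let $x\in[0,1]$. If an admissible row satisfies $\vp_k=O(|\rho|^{-k}e^{-\tau_kx})$ on $\Gamma_j$ for $k=\overline{1,n}$, then $\vp=0$.
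\end{lem}

\begin{proof}
Split rows and matrices into parts of sizes $pm$, $(n-2p)m$, $pm$. For even $n$, the middle parts are absent. By \eqref{AB} and $N^\sharp JN=J$,
$$
N=\begin{bmatrix}I&0&0\\A&I&0\\B&-J_pA^\sharp&I\end{bmatrix}\begin{bmatrix}N_{\rm I}&0&0\\0&I&0\\0&0&N_{\rm III}\end{bmatrix},
$$
where $N_{\rm I}$ and $N_{\rm III}$ are unipotent, and
\begin{equation}\label{rel}
N_{\rm I}J_pN_{\rm III}^\sharp=J_p,\qquad J_pB+B^\sharp J_p+A^\sharp A=0.
\end{equation}
Write $\vp=hN$ with an entire row $h=(h_{\rm I},h_{\rm II},h_{\rm III})$. Then
$$
\vp_{\rm I}=wN_{\rm I},\qquad\vp_{\rm II}=h_{\rm II}-h_{\rm III}J_pA^\sharp,\qquad\vp_{\rm III}=h_{\rm III}N_{\rm III},
$$
where $w:=h_{\rm I}+h_{\rm II}A+h_{\rm III}B$. Consider the scalar function
$$
f:=\sum_{k=1}^p\vp_k\vp^\sharp_{n+1-k}=\vp_{\rm I}J_p\vp_{\rm III}^\sharp=wJ_ph_{\rm III}^\sharp.
$$
Since $\tau_{n+1-k}(\bar\la)=-\tau_k(\la)$, each product $\vp_k\vp^\sharp_{n+1-k}$ is $O(|\la|^{-1-1/n})$ on $\Gamma_j$. Hence the entire function
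$$
hJh^\sharp=\vp J\vp^\sharp=f+f^\sharp+\vp_{\rm II}\vp_{\rm II}^\sharp
$$
vanishes identically, and $2\R f=-\|\vp_{\rm II}\|^2$ on the real axis.

By \textsc{Positivity}, $f$ is holomorphic for $\I\la<0$. Its real poles are simple, with residues $ib_\mu$, where
$$
b_\mu:=h_{\rm III}(\mu)J_p\Bigl(-i\Res_{\la=\mu}J_pB\Bigr)J_ph_{\rm III}(\mu)^\dagger\ge0.
$$
Integrate $f$ over the boundary of the lower half of the disk $|\la|<r_j^n$, passing below the real poles. Taking real parts and letting $j\to\infty$, we obtain
$$
\frac12\int_{\mathbb R}\|\vp_{\rm II}\|^2\,d\la+\pi\sum_\mu b_\mu=0.
$$
Thus $\vp_{\rm II}=0$, and $h_{\rm III}(\mu)\Res_{\la=\mu}B=0$ for every real $\mu$. So $w$ has no poles in $\I\la\le0$. Further, $\vp_{\rm II}=0$ and \eqref{rel} give
$$
w=h_{\rm I}-h_{\rm III}J_pB^\sharp J_p,
$$
so $w$ has no poles in $\I\la>0$ either. Hence $w$ is entire.

Since $N_{\rm I}$ is unipotent, $\vp_p=w_p$. As $\tau_p\ge0$, this entire function tends to zero on $\Gamma_j$, and so it vanishes. Then $\vp_{p-1}=w_{p-1}$ vanishes for the same reason, and so on. We conclude that $\vp_1=\dots=\vp_{n-p}=0$.

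For $k>n-p$ we have $\tau_k\le0$, so $\vp_k=O(|\rho|^{n-2k}e^{-\tau_k})$. Applying \textsc{Completeness} successively for $k=n-p+1,\dots,n$, we get $\vp=0$.
\end{proof}

On the circle $\Gamma_{j_0}$ in the $\la$-plane, put $G_0:=\Psi\tilde M^{-1}N\Psi^{-1}$. The {\it second main equation} is
\begin{equation}\label{main2}
v-\mathscr C_+\bigl(v(I-G_0)\bigr)=I,\qquad v(x,\cdot)\in L_2(\Gamma_{j_0}),
\end{equation}
where the Cauchy integral is now taken over $\Gamma_{j_0}$.

\begin{lem}\label{lem:main}
For each $x\in[0,1]$, the operator on the left-hand side of \eqref{main2} has a bounded inverse.
\end{lem}

\begin{proof}
We use the following classical fact \cite{CG81}. If $G_0$ is continuous and invertible on a circle, then this operator is Fredholm, and its index on rows equals, up to sign, the winding number of $\det G_0$. Here $\det G_0=1$, so it suffices to prove injectivity.

Let a row $v$ solve the homogeneous equation, and put $z:=\mathscr C(v(I-G_0))$. Then $z_+=v$, $z_-=vG_0$, and $z=O(\la^{-1})$ at infinity. The row $\vp$ that equals $z\Psi$ outside $D_0$ and $z\Psi\tilde M^{-1}N$ in $D_0$ is admissible by Lemma~\ref{lem:tail}. Lemmas~\ref{lem:Phi} and~\ref{lem:tail} give $\Psi_{\nu k}=O(|\rho|^{\nu-k}e^{-\tau_kx})$ on $\Gamma_j$. Hence $\vp_k=O(|\rho|^{-k}e^{-\tau_kx})$. By Lemma~\ref{lem:van}, $\vp=0$, and so $v=0$.
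\end{proof}

\section{Proof of Sufficiency}

We now derive differential equations from \eqref{main1} and \eqref{main2} and then check the boundary conditions.

\begin{lem}\label{lem:ser}
The series $\sum_j\int_{\gamma_j}\rho^s[W(x,\rho),K_1]\,d\rho$ converges in $L_2(0,1)$.
\end{lem}

\begin{proof}
It suffices to consider the loops along one ray. They lie in a domain $S$ of Lemma~\ref{lem:bir}. We have $-iW'=[\rho K_1+\hat{\tilde F},W]$. Hence
$$
W=\Omega(I+\tilde R)V(I+\tilde R)^{-1}\Omega^{-1},\qquad V(x,\rho)=e^{i\rho\Lambda x}V(0,\rho)e^{-i\rho\Lambda x},
$$
and $\|V\|\le C\xi_j$ by \eqref{W}. Consequently,
$$
[W,K_1]=\Omega[V,\Lambda]\Omega^{-1}+O(\xi_j\|\tilde R\|).
$$
By \eqref{Rl2} and \eqref{xi}, the remainders give a uniformly convergent series. The diagonal blocks of $[V,\Lambda]$ vanish. Its other blocks are constant multiples of
$$
V_{ab}(0,\rho)e^{i\rho(\om_a-\om_b)x}\quad(a<b),\qquad V_{ab}(1,\rho)e^{i\rho(\om_b-\om_a)(1-x)}\quad(a>b).
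$$
Pair a segment of the corresponding series with a function $f\in L_2(0,1)$. By Lemma~\ref{lem:bes}, the result is at most $C\|f\|_{L_2}(\sum|j|^{2s}\xi_j^2)^{1/2}$, where the sum runs over that segment. So the partial sums form a Cauchy sequence.
\end{proof}

\begin{lem}\label{lem:ode}
The matrix $\Psi$ satisfies $-i\Psi'=(K(\la)+H(x))\Psi$, where $H\in W_2^s$ is block lower triangular and $\sum_kH_{kk}=0$.
\end{lem}

\begin{proof}
Let $W^q$ equal $W$ on $\gamma_j$ for $|j|\le q$ and zero on the other loops. Define $u^q$ and $\hat P^q$ by \eqref{main1} with $W^q$ in place of $W$. By \eqref{W}, $u^q\to u$ in $L_2(\gamma)$ uniformly in $x$. Hence $\hat P^q\to\hat P$ uniformly in $x$ and locally uniformly in $\rho\notin\gamma$. Each $\hat P^q$ is absolutely continuous in $x$, and near infinity
$$
\hat P^q=I+\sum_{r\ge1}P_r^q\rho^{-r},\qquad P_r^q=-\frac1{2\pi i}\int_\gamma\rho^{r-1}(I+u^q)W^q\,d\rho.
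$$
By \eqref{xi} and \eqref{W}, the matrices $P^q_r$ with $r\le s$ converge uniformly to continuous functions $P_r$. The integrals of $\rho^su^qW^q$ also converge uniformly. So, by Lemma~\ref{lem:ser}, $[P^q_{s+1},K_1]$ converges in $L_2(0,1)$. We denote its limit by $[P_{s+1},K_1]$.

Since $-iG'=[K+\tilde F,G]$, the function $(-i(P^q)'+P^q(K+\tilde F))(P^q)^{-1}$ has no jumps and is entire in $\la$. After conjugation by $T$, it equals
$$
\rho K_1+\tilde F\sd0+[P_1^q,K_1]+O(\rho^{-1}),\qquad\rho\to\infty.
$$
By Liouville's theorem, applied to each block, this function is $K(\la)+H^q(x)$ with a block lower triangular $H^q$. The diagonal part of $H^q$ is $\tilde F\sd0+[P_1^q,K_1]$. Its blocks sum to zero, because the blocks of $K_1$ are scalar. The rest of $\hat H^q$ is the principal part of $\hat P^q\hat{\tilde F}(\hat P^q)^{-1}$ at $\rho=0$.

Therefore $H^q$ converges in $L_2$ to a matrix $H$, and
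\begin{gather}\label{H}
\hat H=\tilde F\sd0+[P_1,K_1]+\bigl(\text{principal part of }\hat P\hat{\tilde F}\hat P^{-1}\text{ at }\rho=0\bigr),\\ \label{Peq}
-i\hat P'=(\rho K_1+\hat H)\hat P-\hat P(\rho K_1+\hat{\tilde F}).
\end{gather}
Equation \eqref{Peq} gives the required equation for $\Psi$ and finishes the proof for $s=0$.

Let $s\ge1$. Compare the coefficients of $\rho^{-r}$ in the analog of \eqref{Peq} for $\hat P^q$, and pass to the limit. With $P_0:=I$, we get
\begin{equation}\label{mom}
-iP_r'=-[P_{r+1},K_1]+\sum_{a+b=r}\bigl(H\sd aP_b-P_b\tilde F\sd a\bigr),\qquad r=\overline{1,s}.
\end{equation}
We prove by induction on $t=\overline{0,s}$ that $H\in W_2^t$ and $P_r\in W_2^{\min(t,s+1-r)}$ for $r=\overline{1,s}$. This is known for $t=0$. Suppose that it holds for some $t<s$. The right-hand side of \eqref{mom} then lies in $W_2^{\min(t,s-r)}$; for $t=0$ we use here the continuity of $P_b$. Hence $P_r\in W_2^{\min(t+1,s+1-r)}$. By \eqref{Peq}, $\hat P(\cdot,\rho)$ is bounded in $W_2^{t+1}$ for $\rho$ on a small circle around zero. Now \eqref{H} gives $H\in W_2^{t+1}$.
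\end{proof}

Let $v$ be the solution of \eqref{main2}, and put $Q:=I+\mathscr C(v(I-G_0))$. Then
$$
Q_-=Q_+G_0,\qquad\det Q=1,\qquad Q=I+Q_1(x)\la^{-1}+O(\la^{-2}),\quad\la\to\infty.
$$
Define
\begin{equation}\label{F}
\Phi:=\begin{cases}Q\Psi&\text{outside }D_0,\\ Q\Psi\tilde M^{-1}N&\text{in }D_0,\end{cases}\qquad F:=H+[Q_1,E_{n1}].
\end{equation}
The matrix $\Phi N^{-1}$ is entire. Since $\hat Q=I+O(\rho^{-1})$, Lemma~\ref{lem:tail} gives
\begin{equation}\label{fin}
\hat\Phi=(I+o(1))\hat{\tilde\Phi}\qquad\text{on }\Gamma_j,\quad j\to\infty.
\end{equation}

\begin{lem}
The matrix $F$ belongs to $\mathcal F\cap W_2^s$, and $\Phi$ satisfies \eqref{sys}.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ode}, $x\mapsto G_0(x,\cdot)$ is a $W_2^{s+1}$ function with values in the continuous matrix functions on $\Gamma_{j_0}$. By Lemma~\ref{lem:main} and compactness of $[0,1]$, the inverse operator in \eqref{main2} has the same smoothness. Hence so have $Q$ and $Q_1$.

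Since $-iG_0'=[K+H,G_0]$, the function $(-iQ'+Q(K+H))Q^{-1}$ is entire for almost every $x$. At infinity it equals $K+F+O(\la^{-1})$, so it coincides with $K+F$. This gives \eqref{sys}. The matrix $[Q_1,E_{n1}]$ is supported on the first block column and the last block row. Its only possibly nonzero diagonal blocks are $\pm(Q_1)_{1n}$, with opposite signs. Thus $F\in W_2^s$ is block lower triangular, and $\sum F_{kk}=0$.

The function $\Phi J\Phi^\sharp$ is entire, because $NJN^\sharp=J$. Outside $D_0$, it equals $QJQ^\sharp$ by Lemma~\ref{lem:tail}, and so it tends to $J$. Hence $\Phi J\Phi^\sharp=J$. Differentiating in $x$, we obtain $FJ=JF^\dagger$, that is, $JF=F^\dagger J$.
\end{proof}

\begin{lem}
The matrix $\Phi$ in \eqref{F} is the Weyl solution for $F$.
\end{lem}

\begin{proof}
Let $\vp$ be the $\nu$-th block row of $\Phi(0,\la)$, so that $\vp=hN$ with an entire $h$. If $\vp_l=0$ for all $l>k$, then $\vp_k=h_k$ is entire. By \eqref{fin}, for $k\ge\nu$ we have $\vp_k=\rho^{\nu-k}(\delta_{\nu k}I+o(1))$ on $\Gamma_j$. Descending from $k=n$, we find that $\vp_k=0$ for $k>\nu$ and $\vp_\nu=I$. Thus $\Phi(0,\la)$ is unipotent.

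Now let $\vp$ be any of the $m$ rows in the $\nu$-th block row of $\Phi(1,\la)$. It is admissible, and \eqref{fin} gives $\vp_k=O(|\rho|^{\nu-k}e^{-\tau_k})$. For $k\le n-\nu$ we have $\nu-k\le n-2k$. So \textsc{Completeness} yields successively $\vp_1=\dots=\vp_{n-\nu}=0$.
\end{proof}

Hence $M=\Phi(0,\cdot)$ is the Weyl matrix of $F$, and $MN^{-1}$ is entire. This means that $\mathcal S$ is the spectral data of $F$. Theorem~\ref{thm:sc} and the sufficiency part of Theorem~\ref{thm:sob} are proved. The necessity part of Theorem~\ref{thm:sob} follows from Proposition~\ref{prop:nc} with $\tilde F=F$.

\section{The Scalar Case}

Let $m=1$. Near any point $\mu$, Gaussian elimination in the ring of holomorphic germs gives $N=XU$, where $X$ is holomorphic and invertible, and $U$ is upper triangular. Multiplication by $X$ does not change the numbers $d_k(\mu)$. Hence
\begin{equation}\label{ord}
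\operatorname{ord}_\mu U_{kk}=d_{k-1}(\mu)-d_k(\mu).
\end{equation}
If an admissible row has $\vp_1=\dots=\vp_{k-1}=0$, then $\vp_k$ is a holomorphic multiple of $U_{kk}$.

For $N=M$, one can take $U=J\Phi(1,\la)$, so that $U_{kk}=\Theta_k$. Up to sign, the product $\Theta_{k+1}\cdots\Theta_n$ is the characteristic determinant of $\mathcal L_k$. By \eqref{ord} and $d_n=0$, its order at $\mu$ is $d_k(\mu)$, as claimed in Section~3.

In a cell where Lemma~\ref{lem:str} applies, we can compute $d_k$ from $\mathcal A_j$. So there $d_k(\mu)$ is the order of the pole of $\al_{jk}$ at $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:scal}]
{\it Necessity.} By Lemma~\ref{lem:Phi}, $\Theta_k/\Theta_k^0\to1$ on $\Gamma_j$. By the argument principle, $\mathcal L_k$ and $\mathcal L_k^0$ have equally many eigenvalues inside $\Gamma_j$ for large $j$. So a distant cell contains as many points $\la_{l,k}$ as points $\la^0_{l,k}$, namely one or none, and the numberings can be matched. In the first case, $\al_{jk}=\beta_{l,k}/(\la-\la_{l,k})$, and $|j|$ is comparable with $l$. Integrate $\al_{jk}-\al^0_{jk}$ over $\partial D_j$ against $1$ and against $\la-\la^0_{l,k}$. With $\xi_j=\xi_j(\mathcal S,\mathcal S^0)$, we get
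$$
|\beta_{l,k}-\beta^0_{l,k}|\le Cl^n\xi_j,\qquad|\beta_{l,k}(\la_{l,k}-\la^0_{l,k})|\le Cl^{2n-1}\xi_j.
$$
Since $|\beta^0_{l,k}|\ge cl^n$, these estimates give \eqref{asy}.

{\it Sufficiency.} By \eqref{model} and \eqref{asy}, the large points $\la_{l,k}$ lie in the required cells and give simple poles of $\al_{jk}$. Also, $\xi_j\le C\sum(|\varkappa_{l,k}|+|\eta_{l,k}|)$, where the sum is over the points in $D_j$. So \textsc{Asymptotics} holds. Put
$$
\Pi_k(\la):=\prod_{l\ge1}\frac{\la-\la_{l,k}}{\la-\la^0_{l,k}},\qquad\Pi_0:=\Pi_n:=1.
$$
On $\Gamma_j$, the $l$-th factor differs from $1$ by at most $\varepsilon_l/(1+|r_j-t_{l,k}|)$, where $\{\varepsilon_l\}\in l_2$. Hence $\Pi_k\to1$ on $\Gamma_j$. Let $\vp$ be a row as in \textsc{Completeness}. By \eqref{ord}, applied to $N$ and to $M^0$, the function $\vp_k\Pi_k/(\Theta_k^0\Pi_{k-1})$ is entire. By \eqref{Theta}, it is $O(|\rho|^{-1})$ on $\Gamma_j$. Thus $\vp_k=0$, and Theorem~\ref{thm:sc} applies.
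\end{proof}

The configurations excluded in \cite{B23,B24} do occur, already for scalar third-order expressions. In this case the spectrum of $\mathcal L_2$ is complex conjugate to that of $\mathcal L_1$. So each real eigenvalue violates the separation condition.

\begin{cor}
Let $n=3$ and $m=1$. A sequence $\{\la_l\}_{l\ge1}$ lists the spectrum of $\mathcal L_1$ with algebraic multiplicities for some $F\in\mathcal F$ if and only if $\I\la_l\ge0$ for all $l$, no real value is repeated, and, in a suitable numbering, $\la_l=\la^0_{l,1}(1+\varkappa_l/l)$ for large $l$ with $\{\varkappa_l\}\in l_2$.
\end{cor}

\begin{proof}
Here $d_1(\mu)$ is the highest order of the poles of $A$ and $B$ at $\mu$. So necessity follows from Theorem~\ref{thm:scal}.

Conversely, by the Mittag-Leffler theorem, choose a meromorphic function $A$ whose poles are the nonreal $\la_l$, with the prescribed multiplicities and with the residues $\beta^0_{l,1}$ for large $l$. Choose $B_0$ with the principal parts of $-AA^\sharp$ in $\I\la>0$, with the principal parts $i/(\la-\la_l)$ at the real $\la_l$, and with no other poles. The function $Z:=B_0+B_0^\sharp+AA^\sharp$ is entire, and $Z^\sharp=Z$. Put $B:=B_0-Z/2$ and
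$$
N:=\begin{bmatrix}1&0&0\\A&1&0\\B&-A^\sharp&1\end{bmatrix}.
$$
Then $B+B^\sharp+AA^\sharp=0$, so $N$ satisfies \textsc{Positivity}, and $d_1$ counts the sequence $\{\la_l\}$. The $2\times2$ minors in the first two columns are $1$, $-A^\sharp$ and $B^\sharp$. Hence $d_2(\mu)=d_1(\bar\mu)$. The matrix $M^0$ has the same symmetry, so \eqref{asy} holds for $k=1,2$. It remains to apply Theorem~\ref{thm:scal}.
\end{proof}

\end{document}
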